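\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cO{\mathcal O}
\def\supp{\operatorname{supp}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title{Global uniqueness for single source seismic inversion in a layered Earth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caustics obstruct the standard microlocal inversion of single source seismic data. We show that they need not obstruct uniqueness. Consider a three dimensional acoustic half space which is horizontally layered outside a buried, bounded region. Under mild conditions on the layering, and if the region lies above twice the depth of the layering, the late time behavior of one wave on any open piece of the surface determines the whole sound speed and the source. The heterogeneity is only assumed bounded and measurable, with no smallness, symmetry, genericity or condition on rays. The linearized scattering operator at every such background is injective.
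\end{abstract}

\section{Introduction}\label{sec intro}

A basic question of reflection seismology is whether the sound speed $c(x)$ in the subsurface is determined by the surface record of a single shot. The record depends on three variables, as does $c$, so the methods developed for overdetermined data are not available. Much of the mathematical work has therefore concerned the linearized scattering operator $F$. In the absence of caustics, $F^*F$ is pseudodifferential \cite{Be}. Fold caustics add a second canonical relation \cite{N,F}, and Felea and Greenleaf \cite{FG} showed that cusp caustics add an open umbrella. In both cases the resulting artifact is as strong as the image. These results concern singularities, and leave open whether information about $c$ is really lost. Injectivity of $F$ was recently proved by Busch \cite{Bu} for analytic backgrounds satisfying geometric conditions which exclude caustics.

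For the nonlinear problem, the method of Bukhgeim and Klibanov \cite{BK} needs initial data that do not vanish in the unknown region. When the speed is constant and the unknown is a potential, Stefanov \cite{St} proved generic uniqueness for one plane wave, and Rakesh and Salo \cite{RS} proved uniqueness from two waves, or from one under a symmetry assumption. For the sound speed there are results near a constant \cite{MPS}, and Oksanen, Rakesh and Salo \cite{ORS} showed that one plane wave distinguishes a constant speed from all others. Results with an unknown source require structural or spectral hypotheses; see, e.g., \cite{LU,KL,FK}. Uniqueness theorems for perturbed layered media \cite{I,GR} use infinitely many incident waves.

Here we prove global uniqueness for the nonlinear single source problem, for speeds of the form
\[
c(x)^{-2}=b^2+q(x_3)+m(x),\qquad x_3\ge 0.
\]
The function $q\not\equiv0$ describes a layering, which ends at a depth $H$, and $m$ is \emph{any} bounded function with compact support in $\{0<x_3<2H\}$. We ask either that the layers be no faster than the basement beneath them, or that $q$ have bounded variation and end with a jump. Theorem \ref{thm main} states that such a $c$ is determined by the record of one shot on an arbitrarily small piece of the surface, even modulo functions that decay rapidly in time. The layering, the shot point and the source wavelet need not be known, and the competing medium need not satisfy the conditions just listed. Theorem \ref{thm lin} states that $F$ is injective at each such $c$, whatever caustics it produces. We know of no earlier global uniqueness theorem for a general three dimensional heterogeneity of the sound speed from one point source.

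The proof starts from the failure of Huygens' principle in a layered medium. The tail of the wave produces a logarithm in the low frequency expansion of the data, and differentiating with respect to this logarithm gives a second solution with known Cauchy data. That solution is attached to a point of the dispersion curve of the layering. When the point is moved along the curve, the frequency first increases and then returns to zero, exponentially fast, while the solution turns into a harmonic function with large exponential growth. This linearizes the problem, with an error small enough to be removed.

Several ingredients are classical. For the spectral representation in layered media see \cite{Wi}, and for convergent low frequency expansions with logarithms see \cite{MS}. The motion of poles described in Sec. \ref{subsec slow} goes back to Nussenzveig \cite{Nu}. Reducing an inverse problem at low frequency to moments against harmonic functions is a familiar device; cf. \cite{LU,KL,Ko}. We use the solutions of Sylvester and Uhlmann \cite{SU}, and Lemma \ref{lem products} is a polynomial version of a completeness theorem of Kokurin \cite{Ko}.

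The results do not conflict with \cite{FG}. They use exact data for arbitrarily late times and give no stability estimate. They also leave open the case $q\equiv0$, where there is no logarithm.

Sec. \ref{sec example} treats the example of one slow layer and then defines the class of media. In Sec. \ref{sec seismic} we state the theorems and extract the second solution from the data. It is continued along the dispersion curve in Sec. \ref{sec cont}, and the theorems are proved in Sec. \ref{sec unique}.

\section{Example of a dispersion curve returning to zero frequency}\label{sec example}

\subsection{A single slow layer}\label{subsec slow}

Let $Y=\{x=(x',z)\in\R^2\times\R: z\ge0\}$, and write $n=c^{-2}$. The Laplace transform in time, with dual variable $\kappa$, turns the acoustic wave equation into
\[
(-\Delta+\mu n)u=0,\qquad \mu=\kappa^2 .
\]
We keep the notation $\mu=\kappa^2$ throughout.

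Suppose that $n=b^2+q_0$ for $z<H$ and $n=b^2$ for $z>H$, where $q_0>0$. We look for solutions $\varphi(z)J_0\big(|x'|\sqrt{L^2-b^2\mu}\,\big)$, with $J_0$ the Bessel function, such that $\varphi'(0)=0$ and $\varphi$ is a multiple of $e^{Lz}$ below the layer. In the layer, $\varphi=\cosh\nu z$ with $\nu^2=L^2+\mu q_0$, and matching at $z=H$ gives
\begin{equation}\label{eqn model}
L=\nu\tanh \nu H,\qquad \mu=\frac{\nu^2}{q_0\cosh^2\nu H},\qquad 0<\nu<\infty .
\end{equation}
Both ends of this analytic curve lie over $\mu=0$. At the near end, $L\sim q_0H\mu$; we will see that this end governs the late time behavior of waves. At the far end, $L\to\infty$ and $\mu\sim 4q_0^{-1}L^2e^{-2HL}$. A heterogeneity lying above depth $d$ then scatters the solution by an amount $O(\mu e^{Ld})$, which is exponentially small if $d<2H$. Analyticity will carry information from the near end to the far end.

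\subsection{Dispersion curves}\label{subsec disp}

A \emph{layering} is a pair $(b,q)$, with $b>0$ and $q\in L^\infty(0,\infty)$ real, such that $n_0=b^2+q$ has a positive lower bound and $e^{kz}q\in L^1$ for all $k$. Its \emph{depth} is $H=\sup\supp q\in[0,\infty]$, with $H=0$ if $q=0$.

For $\mu,\gamma\in\C$, define two solutions of $y''=(\gamma^2+\mu q)y$ by the Volterra equations
\begin{align*}
\varphi(z)&=\cosh\gamma z+\mu\int_0^z\frac{\sinh\gamma(z-t)}{\gamma}\,q(t)\varphi(t)\,dt,\\
f(z)&=e^{-\gamma z}+\mu\int_z^\infty\frac{\sinh\gamma(t-z)}{\gamma}\,q(t)f(t)\,dt .
\end{align*}
Iteration shows that both are entire in $(\mu,\gamma)$, and that
\begin{equation}\label{eqn phi}
|\varphi(z)-\cosh\gamma z|\le C|\mu|\,|\gamma|^{-1}e^{|\re\gamma|z},\qquad |\mu|\le1\le|\gamma| .
\end{equation}
Their Wronskian is the entire function
\begin{equation}\label{eqn D}
D(\mu,\gamma)=\varphi'f-\varphi f'=\gamma+\mu\int_0^\infty q(z)\varphi(z)e^{-\gamma z}\,dz,
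\end{equation}
as one sees for $\re\gamma>0$ by integrating the derivative of $e^{-\gamma z}(\varphi'+\gamma\varphi)$. The \emph{dispersion curve} is $\{D=0\}$; on it, $f=f(0)\varphi$. The curve (\ref{eqn model}) is part of it, with $\gamma=-L$.

If $D=0$ and $\re\gamma>0$, then $\varphi$ decays exponentially, so that
\begin{equation}\label{eqn energy}
\gamma^2\int|\varphi|^2=-\int|\varphi'|^2-\mu\int q|\varphi|^2 .
\end{equation}
Since $2(\re\gamma)^2=|\gamma^2|+\re\gamma^2$, it follows that
\begin{equation}\label{eqn rootbound}
\re\gamma\le \|q\|_\infty^{1/2}|\mu|^{1/2}\quad\hbox{on }\{D=0\}.
\end{equation}

Because $D(0,\gamma)=\gamma$, for small $\mu$ there is exactly one root $\gamma_0(\mu)$ in $|\gamma|\le2$. It is simple, holomorphic in $\mu$, real for real $\mu$, and
\[
\gamma_0(\mu)=-\mu\int q+O(\mu^2).
\]
If $q\ne0$, then $\gamma_0\not\equiv0$. This is clear if $\int q\neq0$; otherwise $D(\mu,0)=-\mu^2\int Q^2+O(\mu^3)$, where $Q(z)=\int_0^zq$. We call the set of points $(\kappa,\gamma_0(\kappa^2))$, for small $\kappa>0$, the \emph{near branch}.

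\subsection{Admissible sound speeds}\label{subsec class}

\begin{definition}\label{def adm}
A sound speed $c$ on $Y$, bounded above and below by positive constants, is \emph{layered at infinity} if
\[
n=c^{-2}=b^2+q(z)+m(x),
\]
where $(b,q)$ is a layering and $m\in L^\infty$ has compact support in $\{z>0\}$. It is \emph{admissible} if, in addition, $q\neq0$, $\supp m\subset\{z<2H\}$, and at least one of the following holds:
\medskip

\noindent(i) $q\ge0$;

\noindent(ii) $H<\infty$, $q$ has bounded variation, and $q(H-)\ne0$.
\end{definition}

\noindent{\bf Remarks. 1.} Condition (i) says that the layered speed never exceeds its limit $1/b$ at great depth. Condition (ii) holds for every nontrivial finite stack of homogeneous layers over a half space. If $H=\infty$, as for $q=e^{-z^2}$, the depth of $m$ is unrestricted.

\noindent{\bf 2.} Admissibility does not restrict caustics. Take any smooth speed that is constant outside a compact subset of $\{z>0\}$, and increase it slightly, in a smooth monotone step, at a large depth. The result satisfies (i), and the rays and waves are unchanged up to any prescribed time.

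\section{Seismic inversion with a single source}\label{sec seismic}

\subsection{The nonlinear and linearized problems}

We use the acoustic model of \cite{FG}, with the Neumann condition at the surface:
\begin{equation}\label{eqn awe}
c^{-2}\partial_t^2p-\Delta p=a(t)\delta(x-s),\qquad \partial_zp|_{\partial Y}=0,\qquad p=0\hbox{ for }t\ll0 .
\end{equation}
Here $s\in\partial Y$, the wavelet $a$ is a nonzero compactly supported distribution, e.g., $a=\delta$, and the equation is taken in the weak sense. Let $G(x,y;\kappa)$ be the Neumann Green's function of $-\Delta+\mu n$, for $\re\kappa>0$. The Laplace transform of $p$ is
\[
\hat a(\kappa)\,u(x;\kappa),\qquad u=G(\cdot,s;\kappa),
\]
with $\hat a$ entire. For $x\ne s$, the spectral theorem and elliptic regularity bound $u(x;\kappa)$ by a polynomial in $|\kappa|$ and $1/\re\kappa$. Thus $p(x,\cdot)$ is a tempered distribution. We call a distribution in $t$ \emph{negligible} if, for large $t$, it is a function which is $O(t^{-k})$ for every $k$. Objects associated with a second medium and source carry a tilde.

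\begin{theorem}\label{thm main}
Let $c$ be admissible and let $\tilde c$ be layered at infinity. Assume either that $H$ and $\tilde H$ are finite, or that the two layerings coincide. Let $\Gamma\subset\partial Y\setminus\{s,\tilde s\}$ be open and nonempty. If $p(x,\cdot)-\tilde p(x,\cdot)$ is negligible for every $x\in\Gamma$, then
\[
c=\tilde c\ \hbox{ a.e.},\qquad s=\tilde s,\qquad a=\tilde a .
\]
In particular, this holds if $p=\tilde p$ on $\Gamma\times(T,\infty)$ for some $T$.
\end{theorem}

The linearized scattering operator at $c$ is $F:\delta c\mapsto\delta p|_{\partial Y\times\R}$, where
\[
c^{-2}\partial_t^2\delta p-\Delta\delta p=2c^{-3}\,\delta c\,\partial_t^2p,
\]
with the boundary and initial conditions of (\ref{eqn awe}).

\begin{theorem}\label{thm lin}
Let $c$ be admissible, and let $\delta c\in L^\infty$ have compact support in $\{z>0\}$. If $(F\delta c)(x,\cdot)$ is negligible for every $x$ in a nonempty open subset of $\partial Y$, then $\delta c=0$.
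\end{theorem}

\subsection{The logarithmic term}

Let $c$ be layered at infinity. Denote by $G_0$ the Neumann Green's function of $-\Delta+\mu n_0$, and by
\[
N(x,y)=\frac1{4\pi|x-y|}+\frac1{4\pi|x-y^*|},\qquad y^*=(y',-y_3),
\]
that of $-\Delta$. We use the same letter for a kernel and its operator. Holomorphic families of continuous functions are understood in the topology of locally uniform convergence. The kernel
\[
P_{\mu,\gamma}(x,y)=\varphi(x_3)\,\varphi(y_3)\,J_0\big(|x'-y'|\sqrt{\gamma^2-b^2\mu}\,\big)
\]
is entire in $(\mu,\gamma)$. As a function of $x$ it satisfies $(-\Delta+\mu n_0)P=0$ and the Neumann condition.

\begin{lemma}\label{lem log}
For small $\kappa>0$,
\begin{equation}\label{eqn log}
G_0=N+A(\kappa)+\theta(\mu)\,P_{\mu,\gamma_0(\mu)}\log\kappa .
\end{equation}
Here $A$ is holomorphic near $0$ with values in $C(Y\times Y)$, and $\theta$ is holomorphic near $0$, with $\theta(\mu)=-\frac1{2\pi}\gamma_0(\mu)(1+O(\mu))$.
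\end{lemma}

\begin{proof}
Take the Fourier transform in $x'$, with dual variable $\xi$. This gives the one dimensional Green's function
\[
g=\frac{\varphi(z_<)f(z_>)}{D(\mu,\gamma)},\qquad \gamma=\sqrt{|\xi|^2+b^2\mu},\quad\re\gamma>0,
\]
where $z_<$ and $z_>$ are the smaller and larger of $x_3,y_3$. Split $G_0$ at $|\xi|=\Xi$. For now $\Xi=1$, but we will use larger values later.

Let $T$ be the inverse of the Neumann Laplacian $-\Delta$, composed with the projection onto $|\xi|\ge\Xi$. It is symmetric, has norm at most $\Xi^{-2}$ on $L^2(Y)$, and maps $L^2(Y)$ into $H^2(Y)\subset C^{1/2}(Y)$. The high frequency part of $G_0$ is $\sum_{j\ge0}(-\mu Tn_0)^jT$. The kernel of $T$ differs from $N$ by a continuous function. The other terms have a factor $T$ at each end, so their kernels are bounded and continuous, and their sum is holomorphic for $|\mu|\,\|n_0\|_\infty<\Xi^2$.

In polar coordinates, with $\gamma$ as the radial variable, the low frequency part is
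\begin{equation}\label{eqn low}
\frac1{2\pi}\int_{b\kappa}^{\sqrt{\Xi^2+b^2\mu}}
\frac{\varphi(z_<)f(z_>)}{D(\mu,\gamma)}\,J_0\big(|x'-y'|\sqrt{\gamma^2-b^2\mu}\,\big)\,\gamma\,d\gamma .
\end{equation}
For small $\mu$ and $|\gamma|<2$, the integrand, including the factor $1/2\pi$, is the sum of a holomorphic function and
\[
-\frac{\theta\,P_{\mu,\gamma_0}}{\gamma-\gamma_0},\qquad
\theta=-\frac{\gamma f(0)}{2\pi\,\partial_\gamma D}\Big|_{\gamma=\gamma_0}.
\]
Hence (\ref{eqn low}) equals $\theta P_{\mu,\gamma_0}\log(b\kappa-\gamma_0(\kappa^2))$ plus a holomorphic function of $\kappa$. Since $\gamma_0(\kappa^2)=O(\kappa^2)$, this logarithm differs from $\log\kappa$ by a holomorphic function.
\end{proof}

For $\re\kappa>0$ the operator $I+\mu G_0m$ has the inverse $I-\mu Gm$, and $u=(I+\mu G_0m)^{-1}G_0(\cdot,s)$. For any $\gamma\in\C$ we now define
\begin{equation}\label{eqn U}
E=P_{\mu,\gamma}(\cdot,s)-\mu P_{\mu,\gamma}(mu),\qquad
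U(\cdot\,;\kappa,\gamma)=(I+\mu G_0m)^{-1}E .
\end{equation}
These integral equations need only be solved on $\supp m$, after which they define their solutions on all of $Y$. The function $U$ is holomorphic in $(\kappa,\gamma)$ and satisfies
\begin{equation}\label{eqn Upde}
(-\Delta+\mu n)U=0\hbox{ in }Y,\qquad \partial_zU|_{\partial Y}=0 .
\end{equation}
Note also that
\begin{equation}\label{eqn w}
E=\varphi(z)w(x'),\qquad \Delta_{x'}w=(b^2\mu-\gamma^2)w\ \hbox{ on }\R^2 .
\end{equation}
On the near branch, the data determine $U$ on $\Gamma$ up to a scalar factor.

\begin{lemma}\label{lem tail}
Let $c,\tilde c$ be layered at infinity and $x\neq s,\tilde s$. If $p(x,\cdot)-\tilde p(x,\cdot)$ is negligible, then for $\kappa>0$ small, independently of $x$,
\begin{equation}\label{eqn near}
\hat a\,\theta\;U(x;\kappa,\gamma_0(\mu))=\hat{\tilde a}\,\tilde\theta\;\tilde U(x;\kappa,\tilde\gamma_0(\mu)).
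\end{equation}
\end{lemma}

\begin{proof}
Replace $\kappa\log\kappa$ in (\ref{eqn log}) by an independent variable $\tau$:
\[
G_0^\tau=N+A(\kappa)+\tau\kappa^{-1}\theta P_{\mu,\gamma_0},\qquad
u^\tau=(I+\mu G_0^\tau m)^{-1}G_0^\tau(\cdot,s).
\]
As $\theta=O(\kappa^2)$, the Neumann series shows that $u^\tau(x)$ is holomorphic in $(\kappa,\tau)$ in a fixed bidisc about the origin. It equals $u(x;\kappa)$ when $\tau=\kappa\log\kappa$. Differentiating the equation for $u^\tau$ gives
\begin{equation}\label{eqn dtau}
\partial_\tau u^\tau\big|_{\tau=\kappa\log\kappa}=\kappa^{-1}\theta\,U(\cdot\,;\kappa,\gamma_0(\mu)).
\end{equation}

Write $\hat au^\tau(x)-\hat{\tilde a}\tilde u^\tau(x)=\sum c_{jk}\kappa^j\tau^k$. The Laplace transform of $p(x,\cdot)-\tilde p(x,\cdot)$ is then $\sum c_{jk}\kappa^{j+k}(\log\kappa)^k$, and this series is also its asymptotic expansion as $\kappa\to0+$. By hypothesis the transform is $C^\infty$ on $[0,\infty)$. Uniqueness of asymptotic expansions gives $c_{jk}=0$ for $k\ge1$. Thus $\hat au^\tau(x)-\hat{\tilde a}\tilde u^\tau(x)$ does not depend on $\tau$, and (\ref{eqn near}) follows from (\ref{eqn dtau}).
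\end{proof}

\section{Continuation along the dispersion curve}\label{sec cont}

In this section $c$ is admissible. We regard $\kappa$ as a point of the Riemann surface of $\log\kappa$, and set
\[
\cO_+=\{|\arg\kappa|<\pi/2\},\qquad \cO_\epsilon=\{|\kappa|<\epsilon,\ |\kappa\log\kappa|<\epsilon\}.
\]
For small $\epsilon$, the set $\cO_\epsilon$ is connected and (\ref{eqn log}) continues $G_0$ to it. On $\cO_\epsilon$, the kernel $G_0-N$ is uniformly bounded on compact subsets of $Y\times Y$, and $I+\mu G_0m$ has a uniformly bounded inverse on $C(\supp m)$. When two media are present we take $\epsilon$ small enough for both.

In case (i) of Def. \ref{def adm}, let $\cO=\cO_+\cup\cO_\epsilon$. In case (ii) we need a little more room.

\begin{lemma}\label{lem axis}
If $H<\infty$, then $G_0-N$ continues holomorphically from $\cO_+$ to a neighborhood of each point $\kappa=it$, $t\in\R\setminus0$.
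\end{lemma}

\begin{proof}
By conjugation we may take $t>0$. For large $\Xi$, the high frequency part in the proof of Lemma \ref{lem log} is holomorphic near $it$. For $\kappa\in\cO_+$ near $it$ we have $\im\mu>0$, and the path in (\ref{eqn low}) lies on the boundary of the convex set
\[
\{\re\gamma>0,\ \im\gamma^2\ge b^2\im\mu\}.
\]
By (\ref{eqn energy}) and $q>-b^2$, this set contains no root of $D$. So we may replace the path by the segment joining its endpoints.

It remains to see that the segment contains no root when $\kappa=it$. Then $\mu$ is real, so roots with $\re\gamma>0$ are real by (\ref{eqn energy}). The real endpoint is not a root for large $\Xi$, by (\ref{eqn rootbound}). At the endpoint $\gamma=ibt$, the function $\varphi$ is real while $f=e^{-ibtz}$ for $z>H$, so they are not proportional.
\end{proof}

In case (ii), let $\cO$ be the union of $\cO_+$, $\cO_\epsilon$ and such neighborhoods, taken to be rectangles in $\log\kappa$. The continuations agree on overlaps, since each is obtained from $\cO_+$ along arcs $|\kappa|=\hbox{const}$.

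The operator $G_0m$ is compact on $C(\supp m)$. By the analytic Fredholm theorem, $U(x;\kappa,\gamma)$ is therefore holomorphic on $(\cO\setminus S)\times\C$, where $S$ is a closed discrete subset of $\cO$ disjoint from $\cO_+\cup\cO_\epsilon$. We call any function with this property \emph{continuable}. Equation (\ref{eqn Upde}) persists under the continuation.

\begin{proposition}\label{prop far}
For all large $L>0$ there is a $\kappa_L\in\cO_\epsilon$ such that $\mu_L=\kappa_L^2$ satisfies
\begin{equation}\label{eqn small}
\mu_L=O(e^{-2hL})\quad\hbox{for every }h<H,
\end{equation}
and such that every continuable function which vanishes on the near branch also vanishes at $(\kappa_L,-L)$. In particular, $D(\mu_L,-L)=0$.
\end{proposition}

\begin{proof}
By (\ref{eqn D}), the equation $D(\mu,-L)=0$ reads
\begin{equation}\label{eqn curve}
L=\mu\int_0^\infty q\,\varphi\,e^{Lz}\,dz .
\end{equation}

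\emph{Case (i).} For $L>0$, the right side is an entire power series in $\mu$ with nonnegative coefficients. Its constant term is zero, and its linear coefficient is at least $\frac12\int qe^{2Lz}dz>0$. So (\ref{eqn curve}) has a unique positive root $\mu_L$, which is simple and hence real analytic in $L\in(0,\infty)$. Moreover
\[
\mu_L\le 2L\Big(\int qe^{2Lz}dz\Big)^{-1},
\]
which gives (\ref{eqn small}). Put $\kappa_L=\sqrt{\mu_L}>0$. Since $\gamma_0'(0)<0$, the analytic arc $(\kappa_L,-L)$ coincides with the near branch for small $L$. The identity theorem in $L$ completes this case.

\emph{Case (ii).} Let $\Sigma$ be the irreducible component of $\{(\kappa,\gamma)\in\cO\times\C: D(\kappa^2,\gamma)=0\}$ containing the near branch. The regular part of $\Sigma$ stays connected when a discrete set is removed. Hence a continuable function vanishing on the near branch vanishes wherever it is defined on $\Sigma$.

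We claim that $\Sigma$ has a point with $\kappa\in\cO_\epsilon$ and $|\gamma|>2$. We use the theorem of Thullen \cite{Th,ReSt}: if $Z$ is a closed, connected, smooth complex curve in a complex surface $M$, and $\Sigma$ is an analytic curve in $M\setminus Z$ whose closure misses a point of $Z$, then that closure is analytic in $M$.

If the claim fails, the theorem applies with $M=\cO\times\mathbb P^1$ and $Z=\cO\times\{\infty\}$. Then $\overline\Sigma$ is a finite branched cover of $\cO$ with one sheet over $\cO_\epsilon$, so it is the graph of a meromorphic function. By (\ref{eqn rootbound}) this function has no poles. Thus $\gamma_0(\kappa^2)$ continues holomorphically to a neighborhood of the closed right half plane. It is real on the imaginary axis near $0$, hence on the whole axis, and so it is entire by reflection. Being even in $\kappa$, it is an entire function of $\mu$, whose real part is at most $C|\mu|^{1/2}$. By the Borel--Carath\'eodory inequality it is constant. This contradicts $\gamma_0(0)=0$, $\gamma_0\not\equiv0$, and proves the claim.

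Next we describe the roots $\gamma=-L$ with $|L|>2$ and $\mu$ small, allowing $L$ to be complex. By (\ref{eqn phi}) and (\ref{eqn curve}), they satisfy $1\le C|\mu|e^{2H\max(\re L,0)}$. So $\re L$ is as large as we like when $\epsilon$ is small. Integration by parts against the measure $dq$ gives
\[
\int_0^Hqe^{2Lz}dz=\frac{e^{2HL}}{2L}\big(q(H-)+o(1)\big)\quad\hbox{as }\re L\to\infty,
\]
uniformly in $\im L$. The error in (\ref{eqn phi}) contributes $O\big(e^{2H\re L}/(|L|\re L)\big)$ to the integral in (\ref{eqn curve}). For $|\mu|<1$, that equation is therefore
\[
L-\frac\mu2\int q=\frac{\mu e^{2HL}}{4L}\big(q(H-)+o(1)\big).
\]
Take logarithms. On a half plane $\re L>L_1$, the equation holds if and only if, for some $j\in\mathbb Z$,
\begin{equation}\label{eqn sheet}
HL-\log L+\rho(\kappa^2,L)=\ell_j-\log\kappa,\qquad \ell_j=\tfrac12\log\frac4{q(H-)}+\pi ij,
\end{equation}
where $\rho$ is holomorphic and $|\rho|\le\frac12$. After increasing $L_1$, Cauchy's estimate shows that the $L$-derivative of the left side is within $H/2$ of $H$. So the left side is injective in $L$ on the half plane.

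Take $\epsilon$ so small that all roots with $|L|>2$ have $\re L>L_1+1$, and let $j$ correspond to the point given by the claim. The set of $\kappa\in\cO_\epsilon$ for which (\ref{eqn sheet}) is solvable is nonempty and open. It is also closed, since solutions stay locally bounded and away from $\re L=L_1$. Thus (\ref{eqn sheet}) defines a holomorphic graph over all of $\cO_\epsilon$. Near each point of this graph there are no other roots, so the whole graph lies in $\Sigma$.

Finally, let $L$ be large and real. By Rouch\'e's theorem, (\ref{eqn sheet}) has a solution $\log\kappa_L$ within distance $1$ of $\ell_j-HL+\log L$. Then $\kappa_L\in\cO_\epsilon$, $(\kappa_L,-L)\in\Sigma$, and $\mu_L=O(L^2e^{-2HL})$.
\end{proof}

Write $U_L=U(\cdot\,;\kappa_L,-L)$. The next lemma is the only place where the depth of $m$ matters.

\begin{lemma}\label{lem asymp}
There is a $\delta>0$ such that, uniformly on compact subsets of $Y$,
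\[
e^{-Lz}U_L(x)=\tfrac12\big(1+e^{-2Lz}\big)J_0(L|x'-s'|)+O(e^{-\delta L}),\qquad L\to\infty .
\]
\end{lemma}

\begin{proof}
Choose $0<d<2H$ with $\supp m\subset\{z\le d\}$. By (\ref{eqn small}), $\mu_Le^{Ld}=O(e^{-\delta L})$ for some $\delta>0$. By (\ref{eqn phi}), $\varphi=\cosh Lz+O(|\mu_L|e^{Lz})$. For bounded $r$,
\[
J_0\big(r\sqrt{L^2-b^2\mu_L}\,\big)=J_0(Lr)+O(|\mu_L|),
\]
and $|J_0(Lr)|\le1$. As $u$ is uniformly bounded on $\supp m$, the function $w$ of (\ref{eqn w}) is $J_0(L|x'-s'|)+O(e^{-\delta L})$. In particular $E=O(e^{Ld})$ on $\supp m$, so the same is true of $U_L$, and $U_L-E=-\mu_LG_0(mU_L)=O(e^{-\delta L})$.
\end{proof}

\section{Uniqueness}\label{sec unique}

By a horizontal translation, we assume from now on that $s=0$.

\subsection{Products of solutions}

\begin{lemma}\label{lem products}
Let $v\in L^1(\R^3)$ have compact support. If
\begin{equation}\label{eqn orth}
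\int v(x)\,e^{\alpha z}J_0(\alpha|x'|)\,e^{\beta(i\omega\cdot x'-z)}\,dx=0
\end{equation}
for all $\alpha,\beta\in\C$ and $\omega\in\mathbb S^1$, then $v=0$.
\end{lemma}

\begin{proof}
Put $t=z/|x|$. Let $Q^\ell_k$ be the orthogonal polynomial of degree $k$ for the weight $(1-t^2)^\ell$ on $[-1,1]$. The coefficient of $\alpha^j$ in $e^{\alpha z}J_0(\alpha|x'|)$ is a nonzero multiple of the zonal harmonic $|x|^jQ^0_j(t)$. By Laplace's integral for the associated Legendre functions, the Fourier coefficients of order $\pm\ell$, in $\omega$, of $(i\omega\cdot x'-z)^{\ell+k}$ are nonzero multiples of the solid harmonics $(x_1\pm ix_2)^\ell|x|^kQ^\ell_k(t)$. Hence $v$ annihilates
\[
(x_1\pm ix_2)^\ell\;|x|^K\,Q^0_j(t)\,Q^\ell_{K-j}(t),\qquad \ell,K\ge0,\quad 0\le j\le K/2 .
\]

Fix $\ell$ and $K$, and consider the matrix
\[
\int_{-1}^1Q^0_j\,Q^\ell_{K-j}\,Q^\ell_{K-2k}\,(1-t^2)^\ell\,dt,\qquad 0\le j,k\le K/2 .
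\]
The polynomial $Q^0_jQ^\ell_{K-2k}$ has degree less than $K-j$ if $j<k$, and exactly $K-j$ if $j=k$. So the matrix is triangular with nonzero diagonal, and the $\lfloor K/2\rfloor+1$ polynomials $|x|^KQ^0_jQ^\ell_{K-j}$ are linearly independent. They therefore span the same space as the $|x'|^{2k}z^{K-2k}$, $0\le k\le K/2$.

The products of these monomials with the $(x_1\pm ix_2)^\ell$ span all polynomials on $\R^3$. By the Weierstrass theorem, $v=0$.
\end{proof}

\begin{proposition}\label{prop zero}
Let $c$ be admissible, $n_1\in L^\infty(Y)$, and let $v\in L^\infty$ be supported in a compact set $\Omega\subset\{z>0\}$. Suppose that for all large $L$ there is a $W_L\in H^2$, supported in $\Omega$, with
\[
(-\Delta+\mu_Ln_1)W_L=v\,U_L .
\]
Then $v=0$.
\end{proposition}

\begin{proof}
Let $B\supset\Omega$ be an open ball, and extend $n_1$ by zero. Recall from \cite{SU,Ha} that for $\zeta\in\C^3$ with $\zeta\cdot\zeta=0$ and $|\zeta|$ large, $\Delta+2\zeta\cdot\nabla$ has a right inverse on $L^2(B)$ of norm at most $C/|\zeta|$. Fix $\eta\in\R$ and $\omega\in\mathbb S^1$, and take $\zeta=(L-\eta)(i\omega,-1)$. A Neumann series gives a solution of $(-\Delta+\mu_Ln_1)V=0$ in $B$ of the form
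\[
V=e^{\zeta\cdot x}(1+\psi),\qquad \|\psi\|_{L^2(B)}\le C|\mu_L| .
\]
Integrating by parts, $\int vU_LV=0$. The factor $e^{-Lz}$ in $V$ cancels the growth of $U_L$, and $z$ has a positive lower bound on $\Omega$. So Lemma \ref{lem asymp} and (\ref{eqn small}) give, for some $\delta'>0$,
\[
I(L):=\int v(x)\,e^{\eta z}J_0(L|x'|)\,e^{i(L-\eta)\omega\cdot x'}dx=O(e^{-\delta'L}),\qquad L\to+\infty .
\]

The function $I$ is entire, of exponential type, and bounded on $\R$. Unless it vanishes identically, such a function satisfies $\int_\R(1+L^2)^{-1}\log|I(L)|\,dL>-\infty$ \cite{Koo}. The exponential decay rules this out, so $I\equiv0$. This is (\ref{eqn orth}) with $\alpha=L$ and $\beta=L-\eta$. It holds for all real $\alpha,\beta$, and hence for all complex ones. Now apply Lemma \ref{lem products}.
\end{proof}

\subsection{The nonlinear problem}

We prove Theorem \ref{thm main} in three steps. The first is omitted if the layerings are assumed to coincide.
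\medskip

\noindent\emph{The layering.} Fix a small $\kappa>0$. On the surface, $U=w-\mu G_0(mU)$. When $x_3=0$, the maximum principle gives $0\le g\le|\xi|^{-1}e^{-|\xi|y_3}$ for the one dimensional Green's function. Since $m$ is buried, $G_0(mU)|_{\partial Y}$ is thus real analytic and tends to zero at infinity. The same is true for the second medium. Hence (\ref{eqn near}) extends from $\Gamma$ to all of $\partial Y$, and
\[
\hat a\,\theta\,w(x')-\hat{\tilde a}\,\tilde\theta\,\tilde w(x')\to0\quad\hbox{as }|x'|\to\infty .
\]
By (\ref{eqn w}), the mean of $w$ over $|x'|=r$ is $w(0)J_0(i\sigma r)$, where $\sigma=(b^2\mu-\gamma_0^2)^{1/2}>0$. Here $J_0(i\sigma r)\sim e^{\sigma r}/\sqrt{2\pi\sigma r}$. Also $w(0)=1+O(\mu)$ and $\hat a\theta\ne0$. Comparing rates of growth, we find $\sigma=\tilde\sigma$, that is,
\[
b^2\mu-\gamma_0(\mu)^2=\tilde b^2\mu-\tilde\gamma_0(\mu)^2
\]
for all small $\mu>0$. It follows that $b=\tilde b$ and $\tilde\gamma_0=\pm\gamma_0$, with a fixed sign.

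Thus $\tilde D(\kappa^2,\pm\gamma)$ vanishes on the near branch. By Prop. \ref{prop far}, $\tilde D(\mu_L,\mp L)=0$ for large $L$. The root $+L$ would violate (\ref{eqn rootbound}), so $\tilde D(\mu_L,-L)=0$. Subtract the equations (\ref{eqn curve}) for the two layerings, divide by $\mu_L$, and use (\ref{eqn phi}) and (\ref{eqn small}). With $H_*=\max(H,\tilde H)$, this gives
\[
\int_0^{H_*}(q-\tilde q)e^{2Lz}dz=O\big(1+|\mu_L|e^{2LH_*}\big)=O(e^{2Lz_0})
\]
for every $z_0>H_*-H$. The function $\int_{z_0}^\infty(q-\tilde q)e^{2L(z-z_0)}dz$ is therefore bounded on the positive $L$-axis. It is also bounded in $\re L\le0$ and is entire of exponential type. By Phragm\'en--Lindel\"of it is constant, and letting $L\to-\infty$ shows that it is zero. Hence $q=\tilde q$ a.e. on $z>H_*-H$.

If $\tilde H>H$, this makes $\tilde q$ vanish beyond $\max(H,\tilde H-H)<\tilde H$, contrary to the definition of $\tilde H$. So $H_*=H$ and $q=\tilde q$.
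\medskip

\noindent\emph{The heterogeneity.} The layerings now agree, so $\gamma_0=\tilde\gamma_0$ and $\theta=\tilde\theta$. For $x\in\Gamma$, Lemma \ref{lem tail} says that the continuable function $\hat aU(x)-\hat{\tilde a}\tilde U(x)$ vanishes on the near branch. For large $L$ we have $\hat a(\kappa_L)\ne0$, so by Prop. \ref{prop far} the function
\[
W_L=\mu_L^{-1}\Big(U_L-\frac{\hat{\tilde a}(\kappa_L)}{\hat a(\kappa_L)}\,\tilde U_L\Big)
\]
vanishes on $\Gamma$. Its normal derivative vanishes there too, by (\ref{eqn Upde}).

Let $\Omega\subset\{z>0\}$ be a closed ball containing $\supp m\cup\supp\tilde m$. In the connected set $Y\setminus\Omega$ we have $(-\Delta+\mu_Ln_0)W_L=0$. By unique continuation for the Laplacian with a bounded potential, $W_L$ is supported in $\Omega$. Since
\[
(-\Delta+\mu_L\tilde n)W_L=(\tilde m-m)U_L,
\]
Prop. \ref{prop zero} gives $m=\tilde m$. Thus $c=\tilde c$.
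\medskip

\noindent\emph{The source.} Now $W_L$ solves a homogeneous equation, so it vanishes on all of $Y$. Lemma \ref{lem asymp} applies to both $U_L$ and $\tilde U_L$. If $s\neq\tilde s$, their values at the pair of points $(s,\tilde s)$ tend to $(1,0)$ and $(0,1)$, respectively, which is impossible for proportional functions. So $s=\tilde s$ and $U_L=\tilde U_L\not\equiv0$. The entire functions $\hat a$ and $\hat{\tilde a}$ then agree at the nonzero points $\kappa_L\to0$, and $a=\tilde a$. \qed

\subsection{The linearized scattering operator}

To prove Theorem \ref{thm lin}, put $v=-2c^{-3}\delta c$ and replace $m$ by $m+\lambda v$. The functions $u$, $u^\tau$ and $U$ depend holomorphically on $\lambda$ near $0$. Denote their derivatives at $\lambda=0$ by a dot. Differentiating (\ref{eqn U}) shows that $\dot U(x)$ is continuable.

The Laplace transform of $\delta p$ is $\hat a\dot u$. The proof of Lemma \ref{lem tail}, applied to $\hat a\dot u^\tau$, shows that $\dot U(x)$ vanishes on the near branch for each $x$ in the given open set. By Prop. \ref{prop far}, $\dot U_L=\dot U(\cdot\,;\kappa_L,-L)$ vanishes on that set. Differentiating (\ref{eqn Upde}), we get
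\[
(-\Delta+\mu_Ln)\dot U_L=-\mu_L\,v\,U_L,\qquad \partial_z\dot U_L|_{\partial Y}=0 .
\]
By unique continuation, $\dot U_L$ is supported in any closed ball in $\{z>0\}$ containing $\supp v$. Prop. \ref{prop zero}, with $W_L=-\mu_L^{-1}\dot U_L$, gives $v=0$. \qed
\medskip

For an admissible background, then, no nonzero bounded perturbation with compact, buried support is invisible in the complete record of a single shot, even when folds or cusps produce the artifacts in $F^*F$ described in \cite{N,F,FG}.

\begin{thebibliography}{99}

\bibitem{Be} G. Beylkin, Imaging of discontinuities in the inverse scattering problem by inversion of a causal generalized Radon transform, \emph{J. Math. Phys.} {\bf 26} (1985).

\bibitem{BK} A. Bukhgeim and M. Klibanov, Global uniqueness of a class of multidimensional inverse problems, \emph{Soviet Math. Dokl.} {\bf 24} (1981).

\bibitem{Bu} L. Busch, Analytic Fourier integral operators and a problem from seismic inversion, arXiv:2505.08472.

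\bibitem{FK} A. Feizmohammadi and K. Krupchyk, Inverse spectral problems with sparse data and applications to passive imaging on manifolds, arXiv:2507.22723.

\bibitem{F} R. Felea, Composition of Fourier integral operators with fold and blowdown singularities, \emph{Comm. PDE} {\bf 30} (2005).

\bibitem{FG} R. Felea and A. Greenleaf, Fourier integral operators with open umbrellas and seismic inversion for cusp caustics, arXiv:1001.4848.

\bibitem{GR} J.-C. Guillot and J. Ralston, Inverse scattering at fixed energy for layered media, \emph{J. Math. Pures Appl.} {\bf 78} (1999).

\bibitem{Ha} P. H\"ahner, A periodic Faddeev-type solution operator, \emph{J. Differential Equations} {\bf 128} (1996).

\bibitem{I} H. Isozaki, Inverse scattering theory for wave equations in stratified media, \emph{J. Differential Equations} {\bf 138} (1997).

\bibitem{KL} Y. Kian and H. Liu, Uniqueness and stability in determining the wave equation from a single passive boundary measurement, \emph{Comm. PDE} {\bf 51} (2026).

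\bibitem{Ko} M. Yu. Kokurin, On the completeness of products of harmonic functions and the uniqueness of the solution of the inverse acoustic sounding problem, \emph{Math. Notes} {\bf 104} (2018).

\bibitem{Koo} P. Koosis, \emph{The Logarithmic Integral I}, Cambridge Univ. Press, 1988, Ch. III.

\bibitem{LU} H. Liu and G. Uhlmann, Determining both sound speed and internal source in thermo- and photo-acoustic tomography, \emph{Inverse Problems} {\bf 31} (2015), 105005.

\bibitem{MPS} S. Ma, L. Potenciano-Machado and M. Salo, Fixed angle inverse scattering for sound speeds close to constant, arXiv:2109.07761.

\bibitem{MS} J. M\"uller and A. Strohmaier, The theory of Hahn-meromorphic functions, a holomorphic Fredholm theorem, and its applications, \emph{Anal. PDE} {\bf 7} (2014).

\bibitem{N} C. Nolan, Scattering in the presence of fold caustics, \emph{SIAM J. Appl. Math.} {\bf 61} (2000).

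\bibitem{Nu} H. M. Nussenzveig, The poles of the $S$-matrix of a rectangular potential well or barrier, \emph{Nuclear Phys.} {\bf 11} (1959).

\bibitem{ORS} L. Oksanen, Rakesh and M. Salo, Rigidity in fixed angle inverse scattering for Riemannian metrics, arXiv:2410.06864.

\bibitem{RS} Rakesh and M. Salo, The fixed angle scattering problem and wave equation inverse problems with two measurements, \emph{Inverse Problems} {\bf 36} (2020), 035005.

\bibitem{ReSt} R. Remmert and K. Stein, \"Uber die wesentlichen Singularit\"aten analytischer Mengen, \emph{Math. Ann.} {\bf 126} (1953).

\bibitem{St} P. Stefanov, Generic uniqueness for two inverse problems in potential scattering, \emph{Comm. PDE} {\bf 17} (1992).

\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} {\bf 125} (1987).

\bibitem{Th} P. Thullen, \"Uber die wesentlichen Singularit\"aten analytischer Funktionen und Fl\"achen im Raume von $n$ komplexen Ver\"anderlichen, \emph{Math. Ann.} {\bf 111} (1935).

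\bibitem{Wi} C. Wilcox, \emph{Sound Propagation in Stratified Fluids}, Springer, 1984.

\end{thebibliography}

\end{document}
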